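\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qa}{\Q^{\mathrm{alg}}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Runge's method over the maximal cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove degeneracy and finiteness theorems, in every dimension, for integral points over the field $\Qab$ generated by all roots of unity. If $D$ is a simple normal crossings divisor with at least $2n^2+2$ ample components on a smooth projective variety of dimension $n$, all defined over $\Qab$, then the $D$-integral points over $\Qab$ lie in a proper real algebraic subset. On an abelian variety of dimension $n$ minus $2n+1$ suitably independent translates of an ample divisor there are only finitely many such points. Both results come from a form of Runge's method that applies to all CM fields at once and gives height bounds independent of the degree and the discriminant.
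\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral points of unbounded degree}
Over a fixed number field, integral points on the complement of a divisor with enough ample components are Zariski degenerate, by theorems of Vojta \cite{Vojta}, Corvaja--Zannier \cite{CZ} and Levin \cite{LevinAnn}. In December 2026, proofs of an effective form of Vojta's conjecture for points of bounded degree were announced by Alp\"oge and a collaborator, and by OpenAI \cite{OAI}; see the account in \cite{LevinGCD}. We do not use these announcements.

This article concerns fields of infinite degree, and above all $\Qab$. The results just mentioned do not apply there. Even a form of Vojta's inequality uniform in the degree would only bound heights in terms of the logarithmic root discriminant, which is unbounded on cyclotomic fields. In fact Siegel's theorem is false over $\Qab$. For $S$-integers it already fails over some cyclotomic $\Z_\ell$-extensions of $\Q$, by work of Siksek and Visser \cite{SV}.

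Runge's method gives bounds that are uniform in the field, provided that the number of places is small compared with the number of components of the divisor \cite{LevinRunge}. The criterion of Garcia-Fritz and Pasten \cite{GP}, which is our starting point, combines this method with a GCD bound valid for all algebraic points. It is restricted to $\Q$ and to imaginary quadratic fields because it needs a single archimedean place. We use another property of these fields: one automorphism acts as complex conjugation at every archimedean place. All CM fields have this property, however many places they have.

For a unit $u$ of a CM field the consequence is classical: $u/\ov u$ is a root of unity, by Kronecker's theorem. See \cite{Gyory} for Diophantine applications of the special properties of CM fields. Our varieties need not carry any non-constant unit. We construct instead regular functions of a point and of its conjugate that are bounded at all archimedean places. Over cyclotomic fields, such functions can be exploited by the method of Dvornicich and Zannier \cite{DZ}, which was recently used in higher dimensional dynamics by Ji, Xie and Zhang \cite{JXZ}.

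\subsection{Integral points and their conjugates}\label{SecNotation}
Varieties are geometrically irreducible, and number fields are subfields of $\Qa\subseteq\C$. For a place $w$ of a number field $K$, let $|\cdot|_w$ extend a standard absolute value of $\Q$, and put $n_w=[K_w:\Q_w]/[K:\Q]$. Let $D$ be an effective divisor on a smooth projective variety $X$ over a number field $k$. We write $\lambda_w(D,-)$ for its Weil functions \cite{Silverman}, and for $x\in(X-D)(\Qa)$ we put
$$
h(D,x)=\sum_w n_w\lambda_w(D,x),\qquad m_\infty(D,x)=\sum_{w\mid\infty}n_w\lambda_w(D,x),
$$
where $w$ runs over the places of $k(x)$. In an estimate at a place $w$, the symbol $O(1)$ denotes a term bounded by a constant that depends only on the place of $k$ below $w$ and is zero for all but finitely many places of $k$. No implied constant depends on $k(x)$.

Let $S$ be a finite set of places of $k$. A set $\Phi\subseteq (X-D)(\Qa)$ is \emph{$(D,S)$-integral} if $\lambda_w(D,x)\le O(1)$ for all $x\in\Phi$ and all $w$ not above $S$. We say \emph{$D$-integral} if $S$ is the set of archimedean places, and \emph{$D$-bounded} if $S$ is empty. When $X-D$ is affine, a set is $D$-integral exactly when the coordinates of its points are algebraic integers up to a common denominator.

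Let $\Qcm$ be the compositum of all CM fields. It is Galois over $\Q$, it contains $\Qab$, and complex conjugation is central in its Galois group. Hence
\begin{equation}\label{EqCM}
|\ov\alpha|_w=|\alpha|_w\qquad\text{for every }\alpha\in\Qcm\text{ and every archimedean }w.
\end{equation}
Put $k^\cyc=k\Qab$. Unless we say otherwise, $k$ is a number field contained in $\Qcm$, and $X$ is a smooth projective variety over $k$ of dimension $n\ge1$.

Let $\ov X$ be the conjugate variety. For $x\in X(\Qcm)$ put $x^\sharp=(x,\ov x)\in X\times\ov X$. A set $\Phi$ is \emph{$\R$-degenerate} if $\Phi^\sharp$ is not Zariski dense in $X\times\ov X$. This means that $\Phi$ lies in a proper real algebraic subset of $X(\C)$. In particular, such a set is nowhere dense in the complex topology.

\subsection{A general criterion}
Let $D_1,\dots,D_r$ be effective divisors on $X$ defined over $k$, and put $D=\sum_jD_j$ and $U=X-D$. Let $I_j$ be the ideal of $D_j\times\ov D_j$ in $X\times\ov X$. By resolution of singularities there is a birational morphism $\pi:Y\to X\times\ov X$ over $k$, with $Y$ smooth and projective, such that $\pi$ is an isomorphism over $U\times\ov U$, the complement $\Delta$ of $U\times\ov U$ in $Y$ is a simple normal crossings divisor, and each $I_j\Ocal_Y=\Ocal(-E_j)$ is invertible. Let $p:Y\to X$ and $q:Y\to\ov X$ be the projections, and write
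\begin{equation}\label{EqB}
p^*D_j=E_j+B_j^+,\qquad q^*\ov D_j=E_j+B_j^-,\qquad B=\sum_{j=1}^r(B_j^++B_j^-).
\end{equation}
The divisors $B_j^+$ and $B_j^-$ are effective and have disjoint supports.

\begin{theorem}[Main Criterion]\label{ThmMC}
Suppose that $B$ is big.
\begin{itemize}
\item[(i)] There is a proper Zariski closed set $Z\subseteq X\times\ov X$ such that, for every $D$-integral set $\Phi\subseteq U(\Qcm)$, the points $x\in\Phi$ with $x^\sharp\notin Z$ have bounded height.
\item[(ii)] Suppose also that $K_Y+B_\red$ has positive Kodaira--Iitaka dimension, or that
$$\dim H^0(Y,\Omega^1_Y(\log B_\red))>2n.$$
Then every $D$-integral set $\Phi\subseteq U(k^\cyc)$ is $\R$-degenerate.
\end{itemize}
\end{theorem}

Here and below, bounded height refers to an ample divisor. The proof is in Section \ref{SecMain}.

\subsection{Applications}
The first application asks for no relation among the divisors. It rests on a GCD bound proved in Section \ref{SecGCD}.

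\begin{theorem}[Ample divisors]\label{ThmAmple}
Suppose that each $D_j$ is ample and that $D$ is reduced with simple normal crossings. If $r\ge2n^2+1$, then the conclusion of Theorem \ref{ThmMC}(i) holds. If $r\ge2n^2+2$, then every $D$-integral set in $U(k^\cyc)$ is $\R$-degenerate.
\end{theorem}

Numerical relations reduce the number of components, as they do in Vojta's theorem over number fields \cite{Vojta}.

\begin{theorem}[Numerical relations]\label{ThmRank}
Suppose that each $D_j$ is ample and that $D$ is reduced with simple normal crossings. Let $\rho$ be the dimension of the span of the numerical classes of the $D_j$. If $r\ge2n+\rho$, then the conclusion of Theorem \ref{ThmMC}(i) holds. If $r\ge2n+\rho+1$, then every $D$-integral set in $U(k^\cyc)$ is $\R$-degenerate.
\end{theorem}

When the divisors are sufficiently independent of their conjugates, there is no exceptional set at all. The next theorem makes no assumption on how the $D_j$ meet.

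\begin{theorem}[Finiteness]\label{ThmFinite}
Suppose that the Albanese map of $X_\C$ is finite onto its image. Let $\Lambda\subseteq\sum_j\Z D_j$ be a group of rank $2n$ consisting of algebraically trivial divisors. Suppose that, for every non-zero $Q\in\Lambda$, the point $([Q],[\ov Q])$ lies in no proper algebraic subgroup of $\Pic^0(X)\times\Pic^0(\ov X)$. Then every $D$-integral set in $U(\Qcm)$ has bounded height, and every $D$-integral set in $U(k^\cyc)$ is finite.
\end{theorem}

For example, let $X$ be an abelian variety, let $\Theta$ be an effective ample divisor, and let $D$ be the sum of $\Theta$ and its translates by $a_1,\dots,a_{2n}\in X(k)$. The hypothesis holds if, for every non-trivial integer combination $b$ of the $a_j$, the point $(b,\ov b)$ generates a Zariski dense subgroup of $X\times\ov X$. Every abelian variety over $k$ has such points $a_j$ over $\Qcm$. Indeed, $\Qcm$ is a quadratic extension of the field of all totally real numbers. Over the latter field each simple factor of the Weil restriction of $X$ has infinite rank \cite{FP}, so one can choose points whose coordinates in these factors are independent over the endomorphism rings.

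In cyclotomic towers we can also allow arbitrary denominators at finitely many primes.

\begin{theorem}[Cyclotomic towers]\label{ThmTower}
Suppose that each $D_j$ is ample, that $D$ is reduced with simple normal crossings, and that $r\ge6n^2$. Let $m\ge1$ and let $S$ be any finite set of places of $k$. Then every $(D,S)$-integral set in $U(k(\mu_{m^\infty}))$ is $\R$-degenerate.
\end{theorem}

These results can be applied over an arbitrary number field $k$. If $k_0=k\cap\Qcm$, then $X(k^\cyc)$ is the set of $k_0^\cyc$-points of the Weil restriction of $X$ to $k_0$, and one replaces each $D_j$ by its norm.

\subsection{Sharpness and limitations}
For $X=\Pro^1$, both bounds for $r$ in Theorems \ref{ThmAmple} and \ref{ThmRank} are optimal. If $D=\{0,\infty\}$, the points $\zeta(1+\sqrt2)^e$, with $\zeta$ a root of unity and $e\ge1$, have unbounded height outside any proper real algebraic subset. If $D=\{0,1,\infty\}$, take $x=(1-\zeta)/(1-\xi)$, where each of $\zeta$, $\xi$ and $\zeta/\xi$ is a root of unity whose order has two distinct prime factors. Then $x$ and $1-x$ are units, and
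$$
x/\ov x=\zeta/\xi,\qquad (1-x)/(1-\ov x)=\zeta.
$$
So these points form a $D$-integral set that is not $\R$-degenerate.

We do not settle when integral points over $\Qab$ are Zariski degenerate in $X$. If $X$ and all the $D_j$ are defined over $\Q$, our results say nothing about totally real points, even for $\Pro^1$ minus four rational points. Over $\Qcm$ this gap is unavoidable. For distinct integers $c_1,\dots,c_{r-1}$, the solutions of $x-\sum_j(x-c_j)^{-1}=t$ with $t\in\Z$ are totally real, have unbounded height, and form an integral set for $\{c_1,\dots,c_{r-1},\infty\}$.

\section{Proof of the Main Criterion}\label{SecMain}

\subsection{Bounded sets}
We regard $x^\sharp$ as a point of $Y$ when $x\in U(\Qcm)$. The following lemma replaces the count of places in Runge's method. A related use of compactifications to describe bounded polynomials appears in \cite{PS}.

\begin{lemma}\label{LemBounded}
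For $x\in U(\Qcm)$ and archimedean $w$ we have $\lambda_w(B_j^\pm,x^\sharp)=O(1)$. If $\Phi\subseteq U(\Qcm)$ is $D$-integral, then $\Phi^\sharp$ is $B$-bounded.
\end{lemma}

\begin{proof}
Define the Weil functions of $D_j$ and $\ov D_j$ by conjugate systems of equations. For archimedean $w$, \eqref{EqCM} gives $\lambda_w(D_j,x)=\lambda_w(\ov D_j,\ov x)$. By \eqref{EqB},
$$
\lambda_w(B_j^+,x^\sharp)=\lambda_w(B_j^-,x^\sharp)+O(1).
$$
The smaller of these two terms is bounded, because $B_j^+$ and $B_j^-$ are disjoint. Hence both are bounded. At the finite places, use $B\le p^*D+q^*\ov D$ and the fact that $\ov\Phi$ is $\ov D$-integral.
\end{proof}

\subsection{Bounded sets of cyclotomic points}
In this subsection $k$ is any number field. We use two known results.
\begin{itemize}
\item (Loxton \cite{Loxton}, in the form of \cite[Theorem L]{DZ}.) There is a finite set $\mathcal E\subseteq k$ with the following property. For every $M$ there is $b$ such that each algebraic integer of $k^\cyc$, all of whose conjugates have modulus at most $M$, is a sum of at most $b$ terms $\eta\zeta$ with $\eta\in\mathcal E$ and $\zeta$ a root of unity.
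\item (Laurent \cite{Laurent}.) An irreducible closed subvariety of a torus in which torsion points are Zariski dense is a torsion coset, that is, a translate of a subtorus by a torsion point.
\end{itemize}
The idea of combining them is taken from \cite{DZ}.

\begin{lemma}\label{LemLoxton}
Let $W$ be a variety over $k$ and let $\Sigma\subseteq W(k^\cyc)$ be Zariski dense. Let $f_1,\dots,f_s\in k(W)$ be regular at the points of $\Sigma$, with $\log|f_i(y)|_w\le O(1)$ for all $y\in\Sigma$ and all places $w$. Then there are $N\ge1$, linear forms $\ell_1,\dots,\ell_s$ in the coordinates of $\Gm^N$, and an irreducible closed subvariety $\Gamma\subseteq W\times\Gm^N$ over $\Qa$ dominating $W$, such that:
\begin{itemize}
\item[(a)] the pairs $(y,\zeta)\in\Gamma$ with $y\in\Sigma$ and $\zeta$ torsion are Zariski dense in $\Gamma$;
\item[(b)] $f_i=\ell_i$ as rational functions on $\Gamma$, for each $i$.
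\end{itemize}
\end{lemma}

\begin{proof}
After multiplication by a fixed positive integer, the values $f_i(y)$ are algebraic integers with bounded conjugates. By Loxton's theorem, $f_i(y)=\ell_i(\zeta_y)$ for all $i$, where $\zeta_y$ is a torsion point of a fixed torus $\Gm^N$ and the tuple $(\ell_i)$ belongs to a finite set. One tuple occurs for a Zariski dense set of points $y$. Let $\Gamma$ be a component, dominating $W$, of the closure of the corresponding pairs $(y,\zeta_y)$.
\end{proof}

We apply this lemma twice: first to construct a map from a torus, and then to show that the map avoids the boundary.

\begin{proposition}\label{PropTorus}
Let $W$ be a smooth projective variety over $k$ of positive dimension, and let $G$ be a big effective divisor on $W$. Suppose that there is a Zariski dense $G$-bounded set $\Sigma\subseteq(W-G)(k^\cyc)$. Then, over $\Qa$, there is a dominant morphism $\psi:T^0\to W-G$, where $T^0$ is an open subset of a torus $T$ whose complement has codimension at least $2$.
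\end{proposition}

\begin{proof}
Since $G$ is big, the field $k(W)$ is generated by functions $f_1,\dots,f_s\in H^0(W,cG)$ for some $c\ge1$. On $\Sigma$ they satisfy
$$
\log|f_i(y)|_w\le c\,\lambda_w(G,y)+O(1)\le O(1).
$$
Let $\Gamma$ be given by Lemma \ref{LemLoxton}. The closure $T$ of its image in $\Gm^N$ is a torsion coset by Laurent's theorem. By (b), the projection $\Gamma\to T$ is birational. Thus $\Gamma$ is the graph of a dominant rational map $\psi:T\dashrightarrow W$, which sends a Zariski dense set $\Omega$ of torsion points into $\Sigma$. After a translation by a torsion point and an isomorphism of groups, we may assume that $T=\Gm^e$.

Choose a very ample divisor $H$ such that $H-G$ is base point free. Let $(u_i)$ be a basis of $H^0(W,H)$, and let $(v_j)$ be a basis of its subspace $H^0(W,H-G)$. Then
\begin{equation}\label{EqWeil}
\lambda_w(G,y)=\log\max_i|u_i(y)|_w-\log\max_j|v_j(y)|_w+O(1).
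\end{equation}
In the projective coordinates $u_i$, the map $\psi$ is given by Laurent polynomials $U_i$ without a common factor. Let $T^0$ be the complement of their common zeros, and replace $\Omega$ by $\Omega\cap T^0$. Let $V_j$ be the linear combination of the $U_i$ that corresponds to $v_j$.

Suppose that $\psi(T^0)$ meets $G$. Then $\psi^*G$ is a non-zero effective divisor on $T^0$, so some irreducible Laurent polynomial $F$ divides every $V_j$. Fix $i$ such that $F\nmid U_i$, and enlarge $k$ to contain the coefficients of all these polynomials. Let $\zeta\in\Omega$. Since $\psi(\zeta)\notin G$, we have $F(\zeta)\ne0$. The coordinates of $\zeta$ are roots of unity, so $\log|(V_j/F)(\zeta)|_w\le O(1)$ at all places. Together with \eqref{EqWeil} this gives
$$
\log|(U_i/F)(\zeta)|_w\le\lambda_w(G,\psi(\zeta))+O(1)\le O(1).
$$
Apply Lemma \ref{LemLoxton} to $T$, $\Omega$ and $U_i/F$. We obtain $\Gamma'\subseteq T\times\Gm^{N'}$ dominating $T$, on which $U_i=F\ell$ for a linear form $\ell$. By Laurent's theorem $\Gamma'$ is a torsion coset. Its image in $T$ is therefore closed, and so it is all of $T$. Hence $U_i$ vanishes wherever $F$ does, which contradicts $F\nmid U_i$.
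\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThmMC}]
Let $H$ be an ample divisor on $X\times\ov X$. Since $B$ is big, $cB\sim\pi^*H+G$ for some $c\ge1$ and some effective divisor $G$. Put $Z=\pi(\mathrm{supp}\,G)$. If $\Phi$ is $D$-integral, then $h(B,x^\sharp)$ is bounded above on $\Phi$ by Lemma \ref{LemBounded}. For $x\in\Phi$ with $x^\sharp\notin Z$ we get
$$
h(H,x^\sharp)\le c\,h(B,x^\sharp)+O(1)\le O(1).
$$
This proves (i).

For (ii), suppose that a $D$-integral set $\Phi\subseteq U(k^\cyc)$ is not $\R$-degenerate. Lemma \ref{LemBounded} and Proposition \ref{PropTorus} give a dominant morphism $\psi:T^0\to Y-B$ with $T=\Gm^e$. Let $T'=(\Pro^1)^e$ and $\partial=T'-T$. The map $\psi$ extends to a morphism to $Y$ outside a subset of $T'$ of codimension at least $2$, and the pull-back of $B$ is supported on $\partial$. On the domain of this extension we therefore have a generically injective map
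$$
\psi^*\Omega^1_Y(\log B_\red)\longrightarrow\Omega^1_{T'}(\log\partial)\simeq\Ocal^{\oplus e}.
$$
Let $\mathcal V=\Omega^i_Y(\log B_\red)^{\otimes c}$ with $i,c\ge1$. The global sections of $\mathcal V$ pull back injectively to sections of a trivial bundle. These extend across codimension $2$ to the projective variety $T'$, so they are constant. Consequently, global sections of $\mathcal V$ that are linearly independent over $\Qa$ are linearly independent at the generic point of $Y$. Thus $\dim H^0(Y,\mathcal V)\le\mathrm{rank}\,\mathcal V$. Taking $i=2n$ and $c$ arbitrary contradicts the first hypothesis of (ii), and taking $i=c=1$ contradicts the second.
\end{proof}

\section{A GCD bound for conjugate divisors}\label{SecGCD}

In this section each $D_j$ is ample and $D$ is reduced with simple normal crossings.

\subsection{The result}
Given positive integers $a_1,\dots,a_r$, put
$$
L=\sum_ja_jD_j,\qquad E=\sum_ja_jE_j,\qquad t_j=\frac{a_j\,L^{n-1}\cdot D_j}{L^n},\qquad \kappa=n\Big(2\sum_jt_j^2\Big)^{1/2}.
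$$
The height $h(E_j,(x,y))$ measures the greatest common divisor of the values of the equations of $D_j$ at $x$ and of $\ov D_j$ at $y$.

\begin{theorem}[GCD bound]\label{ThmGCD}
For every rational $\theta$ with $0<\theta<1/\kappa$, the $\Q$-divisor $p^*L+q^*\ov L-2\theta E$ is big. In particular,
$$
2\theta\,h(E,(x,y))\le h(L,x)+h(\ov L,y)+O(1)
$$
for all algebraic points $(x,y)$ of $U\times\ov U$ outside a proper Zariski closed set.
\end{theorem}

As in \cite[Theorem 3.1]{GP}, the proof counts linear conditions on sections. Here the centres have codimension $2$. Taking $y=\ov x$ gives an approximation theorem that is uniform over all CM fields.

\begin{corollary}\label{CorApprox}
Let $\epsilon>0$. For all $x\in U(\Qcm)$ outside an $\R$-degenerate set,
$$
m_\infty(L,x)\le(\kappa+\epsilon)\,h(L,x)+O(1).
$$
\end{corollary}

\begin{proof}
By \eqref{EqB} and Lemma \ref{LemBounded}, $m_\infty(L,x)=m_\infty(E,x^\sharp)+O(1)\le h(E,x^\sharp)+O(1)$. Also $h(\ov L,\ov x)=h(L,x)+O(1)$. Apply Theorem \ref{ThmGCD} with $\theta$ close to $1/\kappa$.
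\end{proof}

We choose the weights as in \cite{CZ,LevinAnn}, and recall the argument.

\begin{lemma}\label{LemWeights}
The $a_j$ can be chosen so that every $t_j$ is arbitrarily close to $1/r$. Then $\kappa$ is arbitrarily close to $\sqrt{2n^2/r}$.
\end{lemma}

\begin{proof}
The set of real vectors $a$ with all $a_j\ge0$ and $(\sum_ja_jD_j)^n=1$ is compact, because the $D_j$ are ample. At a maximum of $\prod_ja_j$ on this set all the $a_j$ are positive, and by Lagrange multipliers the $t_j$ are equal. Their sum is $1$. Approximate $a$ by a rational vector and clear denominators; scaling does not change the $t_j$.
\end{proof}

\subsection{Proof of the GCD bound}
For large $N$ put $V=H^0(X,NL)$ and $d=\dim V$, so that $d\sim N^nL^n/n!$. Consider the filtrations $F_j^i=H^0(X,NL-iD_j)\subseteq V$, and let $\delta_j=\max_{i\ge0}\dim F_j^i/F_j^{i+1}$.

\begin{lemma}\label{LemFilt}
As $N\to\infty$ we have $\delta_j\le(1+o(1))\,d\,nt_j/(Na_j)$.
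\end{lemma}

\begin{proof}
The quotient $F_j^i/F_j^{i+1}$ embeds in $H^0(D_j,(NL-iD_j)|_{D_j})$. For all but finitely many $i$, the divisor $iD_j$ is base point free. Since $D_j$ is reduced, multiplication by a general section of $\Ocal(iD_j)$ then embeds this space in $H^0(D_j,NL|_{D_j})$. Asymptotic Riemann--Roch, applied to the latter space and to the finitely many remaining $i$, gives
$$
\delta_j\le(1+o(1))\frac{N^{n-1}\,L^{n-1}\cdot D_j}{(n-1)!}.
$$
This is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGCD}]
Take $N$ large, with each $M_j=2\theta Na_j$ an integer. Inside $V\otimes\ov V=H^0(X\times\ov X,\Ocal(NL)\boxtimes\Ocal(N\ov L))$ consider
$$
W_j=\sum_{i+i'=M_j}F_j^i\otimes\ov F_j^{\,i'}.
$$
Its elements lie locally in $I_j^{M_j}$. Using a basis adapted to the filtration, and then Lemma \ref{LemFilt}, we find
$$
\mathrm{codim}\,W_j\le\frac{M_j(M_j+1)}2\,\delta_j^2\le(2\theta^2n^2t_j^2+o(1))\,d^2.
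$$
Therefore $\dim\bigcap_jW_j\ge(1-\theta^2\kappa^2-o(1))\,d^2$, which is at least a positive multiple of $N^{2n}$.

We claim that $\bigcap_jI_j^{M_j}=\prod_jI_j^{M_j}$. This can be checked in the completed local ring at a geometric point. By the normal crossings hypothesis, each $I_j$ is there either the unit ideal or generated by monomials, and different $j$ involve disjoint sets of variables. A monomial that is divisible by a generator of each $I_j^{M_j}$ is thus divisible by the product of these generators, and the claim follows.

Hence the sections in $\bigcap_jW_j$ pull back to sections of $N(p^*L+q^*\ov L-2\theta E)$ on $Y$, so this divisor is big. Its height is bounded below outside the zero locus of a non-zero section, which gives the inequality.
\end{proof}

\section{Applications}

\subsection{Using the GCD bound}

\begin{proof}[Proof of Theorem \ref{ThmAmple}]
If $r\ge2n^2+1$, Lemma \ref{LemWeights} gives weights with $\kappa<1$. By Theorem \ref{ThmGCD} with $\theta=1$, the divisor
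$$
p^*L+q^*\ov L-2E=\sum_ja_j(B_j^++B_j^-)
$$
is big. It has the same support as $B$, so $B$ is big and Theorem \ref{ThmMC}(i) applies.

Now let $r\ge2n^2+2$, so that $r\ge2n+2$. By Mori's cone theorem \cite{Mori}, the closed cone of curves of $X_\C$ is generated by its $K_X$-non-negative part and by curves $C$ with $-K_X\cdot C\le n+1$. Every curve satisfies $D\cdot C\ge r$. Hence $K_X+\frac12D$ is nef.

Pulling back logarithmic forms of top degree gives $K_Y+\Delta\ge p^*(K_X+D)+q^*(K_{\ov X}+\ov D)$. By \eqref{EqB}, each component of $\Delta$ occurs in $B$ or in some $E_j$, so
$$
\Delta\le B_\red+\sum_jE_j=B_\red+\tfrac12(p^*D+q^*\ov D-B).
$$
Combining the two inequalities,
$$
K_Y+B_\red\ge p^*(K_X+\tfrac12D)+q^*(K_{\ov X}+\tfrac12\ov D)+\tfrac12B.
$$
The right side is big, so Theorem \ref{ThmMC}(ii) applies.
\end{proof}

\subsection{Using logarithmic differentials}
Let $P$ be a numerically trivial divisor on a smooth complex projective variety $W$. The line bundle $\Ocal(P)$ has a flat hermitian metric, unique up to scaling. Let $1_P$ be its canonical rational section, and put
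$$
g_P=\log\|1_P\|^2,\qquad\omega_P=\partial g_P.
$$
Locally $g_P=\log|f|^2$ and $\omega_P=df/f$ for a suitable meromorphic equation $f$ of $P$. Thus $g_P$ is pluriharmonic outside the support of $P$, and $\omega_P$ is a closed logarithmic form with residue divisor $P$. The assignment $P\mapsto\omega_P$ is additive and commutes with pull-back. Taking residues shows that $\Z$-linearly independent divisors give $\C$-linearly independent forms.

\begin{lemma}\label{LemBig}
Let $P_1,\dots,P_s$ be numerically trivial divisors supported on an effective divisor $G$ of $W$. If the forms $\omega_{P_j}$ span the cotangent space at some point of $W-G$, then $G$ is big.
\end{lemma}

\begin{proof}
The function $\log(1+\sum_j(e^{y_j}+e^{-y_j}))$ on $\R^s$ has positive definite Hessian. Substituting $y_j=g_{P_j}$ gives a smooth plurisubharmonic function $\varphi$ on $W-G$, which is strictly plurisubharmonic where the $\omega_{P_j}$ span. For a large integer $c$ and any local equation $f$ of $G$, the function $\varphi+c\log|f|^2$ is locally bounded above near $G$. It therefore extends across $G$ as a plurisubharmonic function. These extensions are the local weights of a singular metric on $\Ocal(cG)$. Its curvature current is positive, and it is smooth and strictly positive on a non-empty open set. By Boucksom's theorem \cite[Theorem 1.2]{Boucksom}, the volume of a line bundle is at least the integral of the top power of the absolutely continuous part of any positive curvature current. So $cG$ has positive volume.
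\end{proof}

For a numerically trivial divisor $Q=\sum_jc_jD_j$ on $X$, put
$$
Q^\sharp=p^*Q-q^*\ov Q=\sum_jc_j(B_j^+-B_j^-).
$$
This is a numerically trivial divisor on $Y$, and it is supported on $B$.

\begin{proof}[Proof of Theorem \ref{ThmRank}]
Renumber the divisors so that the numerical classes of $D_{2n+1},\dots,D_{2n+\rho}$ span those of all the $D_j$. For $j\le2n$, choose a numerically trivial divisor $Q_j$ that is the sum of $c_jD_j$, with $c_j>0$, and an integer combination of these $\rho$ divisors. By ampleness there are complex points
$$
x\in D_1\cap\dots\cap D_n,\qquad y\in\ov D_{n+1}\cap\dots\cap\ov D_{2n}.
$$
By the normal crossings hypothesis, exactly $n$ components of $D$ pass through $x$, and exactly $n$ components of $\ov D$ pass through $y$. Hence, in suitable local coordinates $z_1,\dots,z_{2n}$ on $X\times\ov X$ at $(x,y)$, the form $\omega_{Q_j^\sharp}$ is the sum of $c_j\,dz_j/z_j$ and a holomorphic form. The wedge product of these $2n$ forms is therefore non-zero. By Lemma \ref{LemBig}, $B$ is big, and Theorem \ref{ThmMC}(i) applies.

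The divisors $Q^\sharp$ form a group of rank $r-\rho$. So $\dim H^0(Y,\Omega^1_Y(\log B_\red))\ge r-\rho$, and Theorem \ref{ThmMC}(ii) applies when $r-\rho>2n$.
\end{proof}

To obtain finiteness we need bigness on every subvariety. The next lemma uses the classical argument of Castelnuovo and de Franchis.

\begin{lemma}\label{LemCdF}
Let $\mathcal F$ be a finite dimensional space of closed regular $1$-forms on a smooth complex variety. Suppose that, on some subvariety of positive dimension, $\mathcal F$ does not span the cotangent space at the generic point. Then there is a subvariety $F$ of positive dimension such that the restrictions to $F$ of the forms in $\mathcal F$ span a complex vector space of dimension less than $\dim F$.
\end{lemma}

\begin{proof}
Take $F$ of least dimension among the subvarieties as in the hypothesis. Let $\omega_1,\dots,\omega_s\in\mathcal F|_F$ be a maximal family that is linearly independent over $\C(F)$, so that $s<\dim F$. Every $\omega\in\mathcal F|_F$ can be written as $\sum_if_i\omega_i$ with $f_i\in\C(F)$. Differentiating gives $\sum_idf_i\wedge\omega_i=0$, and hence
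$$
df_i\wedge\omega_1\wedge\dots\wedge\omega_s=0\qquad\text{for each }i.
$$
Suppose that some $f_i$ is not constant. Then $s\ge1$, $\dim F\ge2$, and $df_i$ lies in the span of $\omega_1,\dots,\omega_s$ over $\C(F)$. On the component $F'$ of a level set of $f_i$ through a general point, the forms have generic rank $s-1<\dim F'$. This contradicts the choice of $F$. So all the $f_i$ are constant, and $\dim_\C\mathcal F|_F=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFinite}]
Let $Z\subseteq U\times\ov U$ be a subvariety of positive dimension over $\Qa$, and let $\nu:W\to Y$ be a resolution of its closure in $Y$. We first show that $\nu^*B$ is big.

Suppose not. By Lemma \ref{LemBig}, the forms $\omega_{Q^\sharp}$ with $Q\in\Lambda$ do not span the generic cotangent space of $Z$. By Lemma \ref{LemCdF}, there is a complex subvariety $F\subseteq U\times\ov U$ of positive dimension on which they span a space of dimension less than $\dim F\le2n$. Let $\mu:F'\to Y$ be a resolution of the closure of $F$. Since $\Lambda$ has rank $2n$, taking residues gives a non-zero $Q\in\Lambda$ with $\mu^*Q^\sharp=0$. Thus $([Q],-[\ov Q])$ lies in the kernel of
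$$
\Pic^0(X)\times\Pic^0(\ov X)\longrightarrow\Pic^0(F').
$$
This homomorphism is dual to $\mathrm{Alb}(F')\to\mathrm{Alb}(X\times\ov X)$, which is non-zero because the Albanese map of $X\times\ov X$ has finite fibres. Its kernel is therefore a proper algebraic subgroup. Applying the automorphism $(1,-1)$, we contradict the hypothesis on $Q$. So $\nu^*B$ is big.

Let $\Phi\subseteq U(\Qcm)$ be $D$-integral, and suppose that it has unbounded height. Let $Z$ be a minimal closed subset of $U\times\ov U$ on which $\Phi^\sharp$ has unbounded height. It is irreducible and has positive dimension. By Lemma \ref{LemBounded}, the points of $\Phi^\sharp$ in a dense open subset of $Z$ lift to a $\nu^*B$-bounded set in $W$. Since $\nu^*B$ is big, they have bounded height outside a proper closed subset of $Z$, as in the proof of Theorem \ref{ThmMC}(i). This contradicts the minimality of $Z$.

Finally, suppose that $\Phi\subseteq U(k^\cyc)$ is $D$-integral and infinite. Let $Z$ be a component of positive dimension of the closure of $\Phi^\sharp$ in $U\times\ov U$. Apply Proposition \ref{PropTorus} to $W$ and $\nu^*B$, over a finite extension of $k$ over which $\nu$ is defined. It shows that $Z$ is dominated by a rational variety. But $Z$ has a non-constant morphism to an abelian variety, which is impossible.
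\end{proof}

\subsection{Using the absolute Subspace Theorem}
We keep the notation of Section \ref{SecGCD}. Suppose that $NL$ is very ample. Let $S_0$ be a finite set of places of $k$, and for each $v\in S_0$ let $s_{v,1},\dots,s_{v,d}$ be a basis of $V$. The absolute Subspace Theorem of Evertse and Schlickewei \cite[Theorem 3.1]{ES}, applied to the embedding given by $V$, shows that
\begin{equation}\label{EqES}
\sum_{v\in S_0}n_v\sum_{i=1}^d\min_{w\mid v}\lambda_w(\mathrm{div}\,s_{v,i},x)\le(d+1)N\,h(L,x)+O(1)
\end{equation}
for all $x\in X(\Qa)$ outside a proper Zariski closed set. We combine it with the filtration method of \cite{CZ,LevinAnn}.

\begin{proof}[Proof of Theorem \ref{ThmTower}]
Put $K=k(\mu_{m^\infty})$, and let $S_0$ be the set of finite places in $S$. Every finite place of $k$ has an open decomposition group in $\mathrm{Gal}(K/k)$. After replacing $k$ by a finite extension inside $K$, we may assume that each $v\in S_0$ has a unique extension to $K$, which we also call $v$. Its weight is $n_v$ in every finite extension of $k$ inside $K$, and the minimum in \eqref{EqES} can be omitted for $x\in X(K)$.

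Let $x\in U(K)$ and $v\in S_0$. Any $n+1$ of the $D_j$ have empty intersection, so there is $j=j(v,x)$ with
$$
\lambda_v(L,x)\le n\,a_j\lambda_v(D_j,x)+O(1).
$$
Take for $(s_{v,i})_i$ a fixed basis adapted to the filtration $F_j^\bullet$. Then $\sum_i\mathrm{div}\,s_{v,i}\ge b_jD_j$, where by Lemma \ref{LemFilt}
$$
b_j=\sum_{i\ge1}\dim F_j^i\ge\sum_{i\ge1}\max(0,d-i\delta_j)\ge\frac{d^2}{2\delta_j}-d\ge(1-o(1))\frac{dNa_j}{2nt_j}.
$$
There are finitely many possible functions $v\mapsto j(v,x)$. Given $\epsilon>0$, fix $N$ large and apply \eqref{EqES} to each of them. Outside a proper Zariski closed set we obtain
$$
\sum_{v\in S_0}n_v\lambda_v(L,x)\le\big(2n^2\max_jt_j+\epsilon\big)h(L,x)+O(1).
$$

Let $\Phi\subseteq U(K)$ be $(D,S)$-integral. Adding the inequality of Corollary \ref{CorApprox}, we find a subset $\Phi'\subseteq\Phi$, with $\R$-degenerate complement, on which
$$
h(L,x)\le\big(\kappa+2n^2\max_jt_j+2\epsilon\big)h(L,x)+O(1).
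$$
Since $r\ge6n^2$, we have $\sqrt{2n^2/r}+2n^2/r\le1/\sqrt3+1/3<1$. By Lemma \ref{LemWeights}, the weights and $\epsilon$ can be chosen at the outset so that the coefficient on the right is less than $1$. Then $\Phi'$ has bounded height.

For $v\in S_0$ we have $n_v\lambda_v(D,x)\le h(D,x)+O(1)$, and $n_v>0$ does not depend on $x$. Hence $\lambda_v(D,x)$ is bounded on $\Phi'$, so $\Phi'$ is $D$-integral. As $6n^2\ge2n^2+2$, Theorem \ref{ThmAmple} shows that $\Phi'$ is $\R$-degenerate. Therefore so is $\Phi$.
\end{proof}

\end{document}
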